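\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{A short proof of the quantitative Balian-Low theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nitzan and Olsen bounded from below the time and frequency tails of a
function that generates a Gabor Riesz basis. We deduce their theorem, in
about a page, from the fact that a continuous Zak transform has a zero.
Explicit examples show that the bound has the correct order for all values
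of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

For $g\in L^2(\R)$, consider the Gabor system
\[
   G(g):=\{\e^{2\pi\im nt}g(t-m)\}_{(m,n)\in\Z^2}.
\]
Such a system can be a Riesz basis of $L^2(\R)$ only if $g$ is poorly
localized. Indeed, by the Balian-Low theorem
\cite{balian,battle,daubechies,low}, the functions $tg(t)$ and
$\xi\hat g(\xi)$ then cannot both be square integrable. Here
$\hat g(\xi)=\int g(t)\e^{-2\pi\im\xi t}\dif t$.

Answering a question of Gr\"ochenig, Nitzan and Olsen \cite{no} turned this
obstruction into a lower bound for the tails
\[
   E_g(R,L):=\int_{|t|\geq R}|g(t)|^2\dif t
            +\int_{|\xi|\geq L}|\hat g(\xi)|^2\dif\xi .
\]
Their bound contains the classical theorem and its non-symmetric versions
\cite{bcps,gautam}. It has since been carried over to several variables
\cite{temur} and to finite groups \cite{no-finite,northington-park}. All of
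these proofs rest on a combinatorial lemma, according to which the argument
of the Zak transform of $g$ jumps somewhere on every fine grid.

The purpose of this note is to give a direct proof, which needs no such
lemma.

\begin{theorem}[Nitzan and Olsen]\label{main}
There is an absolute constant $c>0$ such that, whenever $G(g)$ is a Riesz
basis of $L^2(\R)$ with bounds $A\leq B$,
\begin{equation}\label{estimate}
   E_g(R,L)\geq \frac{cA^2}{B}\cdot\frac{1}{RL},\qquad R,L\geq 1.
\end{equation}
For no $C>0$ can the right-hand side be changed to $C\log(RL)/(RL)$, even
for orthonormal bases.
\end{theorem}

The idea is to cut $g$ off smoothly, at frequency $L$ and then at time $R$.
The resulting function $h$ satisfies $\norm{g-h}_2^2\leq 2E_g(R,L)$. Its Zak
transform is continuous, so it has a zero, and its two partial derivatives
are $O(L)$ and $O(R)$, so it stays small on a rectangle of area comparable
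to $1/(RL)$. The Zak transform of $g$ is bounded away from zero, and this
one rectangle therefore gives \eqref{estimate}.

Smoothing the Zak transform goes back to the proof of the classical theorem
by Coifman and Semmes (see \cite{daubechies}), and the cut-offs are those of
\cite{no}. What we add is that, when both cut-offs are applied to the same
function, a single zero already yields the sharp estimate.

Section \ref{prelim} recalls some textbook facts, and Section \ref{proof}
contains the whole proof of Theorem \ref{main}. In Section \ref{related}, we
compare it with earlier arguments and show, as a complement, that the order
$1/(RL)$ is attained for every pair $R,L$. Section \ref{open} records a
question that the method leaves open.

\section{Preliminaries}\label{prelim}

Everything in this section is classical; see \cite[Chapter 8]{grochenig}.
We write $Q=[0,1]^2$.

\subsection{The Zak transform}

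\begin{definition}
The Zak transform takes $g\in L^2(\R)$ to the function
\[
   Zg(x,y)=\sum_{k\in\Z}g(x-k)\e^{2\pi\im ky},\qquad (x,y)\in\R^2 .
\]
\end{definition}

Parseval's identity in the variable $y$ gives
$\norm{Zg}_{L^2(Q)}=\norm{g}_2$. Directly from the definition, $F=Zg$ is
\emph{quasi-periodic}, that is,
\begin{equation}\label{qp}
   F(x+1,y)=\e^{2\pi\im y}F(x,y),\qquad F(x,y+1)=F(x,y),
\end{equation}
and the shifts $g_{u,v}(t)=\e^{2\pi\im vt}g(t-u)$, for $u,v\in\R$, satisfy
\begin{equation}\label{shift}
   Zg_{u,v}(x,y)=\e^{2\pi\im vx}Zg(x-u,y-v).
\end{equation}

\subsection{Riesz bases}

A complete system $\{f_n\}$ in a Hilbert space is a Riesz basis with bounds
$0<A\leq B$ if all finite sums obey
\[
   A\sum|a_n|^2\leq\Big\|\sum a_nf_n\Big\|^2\leq B\sum|a_n|^2 .
\]
By \eqref{qp} and \eqref{shift}, the Zak transform takes $G(g)$ to the
trigonometric basis of $L^2(Q)$ multiplied by $Zg$. Hence $G(g)$ is a Riesz
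basis with bounds $A,B$ exactly when
\begin{equation}\label{bounds}
   \sqrt A\leq|Zg|\leq\sqrt B\qquad\text{almost everywhere}
\end{equation}
\cite[Corollary 8.3.2]{grochenig}. Orthonormal bases correspond to $A=B=1$.

\subsection{Zeros of quasi-periodic functions}

\begin{lemma}\label{zero}
A continuous quasi-periodic function $F$ has a zero in $Q$.
\end{lemma}

\begin{proof}
Otherwise $F$ has no zero in $\R^2$, so $F=\e^{2\pi\im H}$ with $H$
continuous and complex-valued. By \eqref{qp}, the continuous functions
$H(x+1,y)-H(x,y)-y$ and $H(x,y+1)-H(x,y)$ take integer values, so they are
constants $m$ and $n$. Then $H(1,1)-H(0,0)$ equals $m+n$ when computed
through $(1,0)$, and $m+n+1$ when computed through $(0,1)$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $g$ satisfy \eqref{bounds} and let $R,L\geq1$.

\subsection{A smooth cut-off}

Choose, once and for all, an even Schwartz function $\rho$ with
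$0\leq\hat\rho\leq1$ on $\R$ and $\hat\rho=1$ on $[-1,1]$. Put
\[
   \phi(t)=R\rho(Rt),\qquad \psi(t)=L\rho(Lt),\qquad
   h=\hat\phi\cdot(g*\psi).
\]
Then $\hat\phi=1$ on $[-R,R]$ and $\hat\psi=1$ on $[-L,L]$. Since
$g-h=(1-\hat\phi)g+\hat\phi\cdot(g-g*\psi)$, Plancherel's theorem gives
\begin{equation}\label{close}
   \norm{g-h}_2^2
   \leq 2\norm{(1-\hat\phi)g}_2^2+2\norm{(1-\hat\psi)\hat g}_2^2
   \leq 2E_g(R,L).
\end{equation}

\begin{lemma}\label{gradient}
The function $Zh$ is continuously differentiable on $\R^2$, and there is an
absolute constant $K\geq1$ such that, on $Q$,
\[
   |\partial_xZh|\leq K\sqrt B\,L,\qquad |\partial_yZh|\leq K\sqrt B\,R .
\]
\end{lemma}

\begin{proof}
As $\phi$ is even, $h=\iint\psi(u)\phi(v)\,g_{u,v}\dif u\dif v$, and this
integral converges absolutely in $L^2(\R)$. We may thus apply $Z$ under the
integral sign. By \eqref{shift} and a change of variables,
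\[
   Zh(x,y)=\iint_{\R^2}\psi(x-u)\,\phi(y-v)\,\e^{2\pi\im x(y-v)}\,
           Zg(u,v)\dif u\dif v .
\]
Since $|Zg|\leq\sqrt B$ and $\phi,\psi$ are Schwartz functions, the
right-hand side is a smooth representative of $Zh$. Differentiating the
kernel, we get for $|x|\leq1$ that
\begin{align*}
   |\partial_xZh|&\leq\sqrt B\,\norm{\rho}_1
        \big(L\norm{\rho'}_1+2\pi R^{-1}\norm{t\rho(t)}_1\big),\\
   |\partial_yZh|&\leq\sqrt B\,\norm{\rho}_1
        \big(R\norm{\rho'}_1+2\pi\norm{\rho}_1\big).
\end{align*}
As $R,L\geq1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By Lemma \ref{zero}, the function $Zh$ has a zero in $Q$. Put
$\delta=\sqrt{A/B}/(4K)<1$, and let $S\subset Q$ be a closed rectangle of
width $\delta/L$ and height $\delta/R$ that contains this zero. By Lemma
\ref{gradient},
\[
   |Zh|\leq 2K\sqrt B\,\delta=\tfrac12\sqrt A\qquad\text{on } S,
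\]
whereas $|Zg|\geq\sqrt A$ almost everywhere. Hence, by \eqref{close},
\[
   2E_g(R,L)\geq\norm{g-h}_2^2\geq\iint_S|Zg-Zh|^2\dif x\dif y
   \geq\frac A4\cdot\frac{\delta^2}{RL}.
\]
This is \eqref{estimate} with $c=1/(128K^2)$.

For the last assertion, take $g=\one_{[0,1]}$. Then $G(g)$ is an orthonormal
basis and $|\hat g(\xi)|\leq1/(\pi|\xi|)$. Thus $E_g(1,L)\leq2/(\pi^2L)$,
which is less than $C(\log L)/L$ when $L$ is large.
\end{proof}

\section{The proof in comparison to related results}\label{related}

The proof of Theorem \ref{main} is complete, and does not depend on what
follows.

\subsection{Earlier proofs of the lower bound}

In \cite{no}, Lemma \ref{zero} is first strengthened to a statement about
jumps on a grid, by an inductive choice of a branch of the argument. The
grid is then translated, to produce a set of jumps of measure comparable to
$1/(RL)$. Finally, the horizontal jumps are compared with a smoothing of
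$Zg$, and the vertical ones with a smoothing of $Z\hat g$. The papers
\cite{no-finite,northington-park,temur} follow the same plan.

None of these three steps occurs above. From \cite{no} we have kept the
kernels $\phi$ and $\psi$, their relation to the tails, and the observation
that $\norm{Zg}_\infty\norm{\psi'}_1$ bounds the Lipschitz constant of
$Z(g*\psi)$ in $x$. Lemma \ref{gradient} is a two-variable form of that
observation. The dependence $A^2/B$ in \eqref{estimate} is the same as in
\cite{temur}.

The argument of Coifman and Semmes \cite{daubechies}, like the later ones in
\cite{bcps,gautam}, proceeds by contradiction: if $g$ were well localized,
then small-scale averages of $Zg$ would be free of zeros. Here we accept the
zero and measure its cost in $L^2$. The step from a zero and a gradient
bound to a definite amount of energy is familiar from the theory of
Ginzburg-Landau vortices \cite{bbh}.

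\subsection{Sharpness for all $R$ and $L$}

Nitzan and Olsen derive sharpness from the construction in \cite{bcgp}, for
which they obtain the bound $R^{-2}+L^{-2}\log L$. (See \cite{janssen} for
other generators with borderline decay, and \cite{bty} for the parallel
problem for Wannier functions.) Unlike $\one_{[0,1]}$, that example is
informative when $R$ and $L$ are both large. The next proposition covers
every range. Below, $C$ stands for various absolute constants.

\begin{proposition}\label{sharp}
For all $R,L\geq1$, there is a function $g$, depending only on $L/R$, such
that $G(g)$ is an orthonormal basis and $E_g(R,L)\leq C/(RL)$.
\end{proposition}

In particular, the function that corresponds to the ratio $1$ satisfies
$E_g(R,L)\leq C(R^{-2}+L^{-2})$ for all $R,L\geq1$, with no logarithm.

\begin{proof}
The Fourier transform maps $G(g)$ onto $G(\hat g)$, and
$E_{\hat g}(R,L)=E_g(L,R)$. So we may assume that $\lambda:=L/R\geq1$. For
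$0\leq r<1$ and $|z|=1$, expand the unimodular Blaschke factor
\[
   \frac{r+z}{1+rz}=\sum_{k\geq0}p_k(r)z^k,
\]
where $p_0(r)=r$ and $p_k(r)=(1-r^2)(-r)^{k-1}$ for $k\geq1$. Let $g=0$ on
$[1,\infty)$, and
\[
   g(x-k)=p_k\big(\max\{1-\lambda x,0\}\big),\qquad 0\leq x<1,\quad k\geq0 .
\]
Then $g\in L^2(\R)$ and $|Zg|=1$ almost everywhere, so $G(g)$ is an
orthonormal basis. Since $p_0(0)=0$ and $p_k(1)=p_{k+1}(0)$, the function
$g$ is continuous. It vanishes at the negative integers.

Put $N=\lfloor R\rfloor$ and $f=g\one_{[-N,1]}$. From
$\sum_{k>N}p_k(r)^2=(1-r^2)r^{2N}$ we get
\begin{equation}\label{time}
   \int_{|t|\geq R}|g|^2\dif t\leq\norm{g-f}_2^2
   =\frac{2}{\lambda(2N+1)(2N+3)}\leq\frac1{RL}.
\end{equation}
By \eqref{time} and Plancherel's theorem, it remains to estimate the tail of
$\hat f$.

The function $f$ is continuous, compactly supported and piecewise
polynomial. If $w$ is its piecewise second derivative, then two integrations
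by parts give
\[
   (2\pi\im\xi)^2\hat f(\xi)
   =\hat w(\xi)+\lambda\e^{-2\pi\im\xi/\lambda}P_0(\xi)-\lambda P_1(\xi),
\]
where $P_j(\xi)=\sum_{k=0}^Np_k'(j)\e^{2\pi\im k\xi}$. As $|p_k'(j)|\leq2$
for $j=0,1$, the integral of $|P_j|^2$ over any interval of length one is at
most $8R$. Moreover, for $k\geq3$ and $0\leq r\leq1$,
\[
   |p_k''(r)|\leq k^2(1-r^2)r^{k-3}+4kr^{k-1}.
\]
Hence $\int_0^1|p_k''|^2\dif r\leq C(k+1)$ for all $k\geq0$, and
\[
   \norm{w}_2^2=\lambda^3\sum_{k=0}^N\int_0^1|p_k''|^2\dif r
   \leq C\lambda^3R^2 .
\]
Altogether,
\[
   \int_{|\xi|\geq L}|\hat f|^2\dif\xi
   \leq C\Big(\frac{\lambda^3R^2}{L^4}+\frac{\lambda^2R}{L^3}\Big)
   =\frac{2C}{RL}. \qedhere
\]
\end{proof}

\section{Open problem}\label{open}

With Nazarov's uncertainty principle \cite{nazarov} in mind, Nitzan and
Olsen asked for a version of Theorem \ref{main} in which arbitrary sets of
finite measure take the place of $[-R,R]$ and $[-L,L]$. Our argument does
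not answer this, since the derivatives in Lemma \ref{gradient} are governed
by the diameters of the two sets. Is there an approximation $h$, adapted to
such sets, for which the area of $\{|Zh|\leq\sqrt A/2\}\cap Q$ has a useful
lower bound in terms of $A$, $B$ and the two measures alone?

\begin{thebibliography}{99}

\bibitem{balian}
R.~Balian, \emph{Un principe d'incertitude fort en th\'eorie du signal ou en
m\'ecanique quantique}, C. R. Acad. Sci. Paris \textbf{292} (1981),
1357--1362.

\bibitem{battle}
G.~Battle, \emph{Heisenberg proof of the Balian-Low theorem}, Lett. Math.
Phys. \textbf{15} (1988), 175--177.

\bibitem{bty}
S.~Becker, Z.~Tao and M.~Yang, \emph{Wannier decay and the Thouless
conjecture}, arXiv:2505.01999.

\bibitem{bcgp}
J.~J. Benedetto, W.~Czaja, P.~Gadzi\'nski and A.~M. Powell, \emph{The
Balian-Low theorem and regularity of Gabor systems}, J. Geom. Anal.
\textbf{13} (2003), 239--254.

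\bibitem{bcps}
J.~J. Benedetto, W.~Czaja, A.~M. Powell and J.~Sterbenz, \emph{An endpoint
$(1,\infty)$ Balian-Low theorem}, Math. Res. Lett. \textbf{13} (2006),
467--474.

\bibitem{bbh}
F.~Bethuel, H.~Brezis and F.~H\'elein, \emph{Ginzburg-Landau vortices},
Birkh\"auser, Boston, 1994.

\bibitem{daubechies}
I.~Daubechies, \emph{The wavelet transform, time-frequency localization and
signal analysis}, IEEE Trans. Inform. Theory \textbf{36} (1990), 961--1005.

\bibitem{gautam}
S.~Z. Gautam, \emph{A critical-exponent Balian-Low theorem}, Math. Res.
Lett. \textbf{15} (2008), 471--483.

\bibitem{grochenig}
K.~Gr\"ochenig, \emph{Foundations of time-frequency analysis},
Birkh\"auser, Boston, 2001.

\bibitem{janssen}
A.~J. E.~M. Janssen, \emph{A decay result for certain windows generating
orthogonal Gabor bases}, J. Fourier Anal. Appl. \textbf{14} (2008), 1--15.

\bibitem{low}
F.~Low, \emph{Complete sets of wave packets}, in: A passion for physics,
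World Scientific, Singapore, 1985, 17--22.

\bibitem{nazarov}
F.~L. Nazarov, \emph{Local estimates for exponential polynomials and their
applications to inequalities of the uncertainty principle type}, Algebra i
Analiz \textbf{5} (1993), no.~4, 3--66.

\bibitem{no}
S.~Nitzan and J.-F. Olsen, \emph{A quantitative Balian-Low theorem},
J. Fourier Anal. Appl. \textbf{19} (2013), 1078--1092; arXiv:1205.0163.

\bibitem{no-finite}
S.~Nitzan and J.-F. Olsen, \emph{Balian-Low type theorems in finite
dimensions}, arXiv:1707.06449.

\bibitem{northington-park}
M.~Northington~V and J.~Park, \emph{Balian-Low theorems in several
variables}, arXiv:1807.03856.

\bibitem{temur}
F.~Temur, \emph{A quantitative Balian-Low theorem for higher dimensions},
arXiv:1604.05067.

\end{thebibliography}

\end{document}
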